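# Level Repulsion for Convex Programs: Eigenvalue-Gap Bounds under Monotone Gaussian Perturbations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adding Gaussian noise to a fixed Hermitian matrix separates its eigenvalues. In private optimization and in smoothed analysis, however, the noise $G$ enters a convex program, and the matrix of interest is the program's solution. We prove that level repulsion survives this nonlinear step. Let $Z=G+\mathcal M(G)$, where $\mathcal M$ is an arbitrary monotone map on $d\times d$ real symmetric ($\beta=1$) or complex Hermitian ($\beta=2$) matrices. Then $Z$ has $k$ eigenvalues in a given interval of length $\varepsilon$ with probability at most $(6d^{3/2}\varepsilon/m_k)^{m_k}$, where $m_k=k+\beta k(k-1)/2$ is the Wigner–Dyson exponent. No smoothness, symmetry or bound on $\mathcal M$ is assumed. For every fixed $k$ we construct a matching example, so the worst-case scale is $d^{-3/2}$, against $d^{-1/2}$ for constant $\mathcal M$. We also prove a sharp low-rank refinement and tail bounds of order $\varepsilon^{\beta+1}$ for individual gaps. The results apply to objective perturbation with any smooth convex loss and to perturbed semidefinite programs. All the upper bounds follow from one inequality, which bounds the expected Hessian determinant of a convex function at $Z$ in terms of a Gaussian width.

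## 1 Introduction

Given a convex function $F$ on $d\times d$ Hermitian matrices and a Gaussian matrix $G$, consider the randomized program
$$\min_{X\succeq 0}\ F(X)-\sigma\langle G,X\rangle .\tag{1}$$
In differential privacy, adding a random linear term in this way is called objective perturbation [6, 11]. When $F(X)=\frac12\|X-M\|_F^2$ for a covariance matrix $M$, the solution is the positive part of $M+\sigma G$, the output of the Gaussian mechanism [8]. Other losses arise in matrix completion, matrix sensing and metric learning. In each case, the stability of the solution's low-rank approximations depends on the gaps between its eigenvalues. The stability of its rank depends on its smallest nonzero eigenvalue.

For the linear model $M+G$ these quantities are well studied. Following Wegner [21] and Minami [14], Aizenman, Peled, Schenker, Shamis and Sodin [1] showed that $M+G$ has $k$ eigenvalues in an interval of length $\varepsilon$ with probability at most $(C\sqrt d\,\varepsilon)^k/k!$, uniformly in $M$. They noted that repulsion should raise the exponent to $k(k+1)/2$ in the real case and $k^2$ in the complex case. In their work on private low-rank approximation, Mangoubi and Vishnoi [12] obtained the repulsion exponent for two consecutive eigenvalues:
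$$\mathbb P\Big(\lambda_i(M+G)-\lambda_{i+1}(M+G)\le \tfrac{s}{\mathfrak b\sqrt d}\Big)\le s^{\beta+1}+d^{-1000},\qquad \mathfrak b=(\log d)^{O(\log\log d)}.\tag{2}$$
Gap bounds for Wigner matrices appear in [18].

These proofs require $M$ to be independent of $G$. For the solution of a convex program, the matrix playing the role of $M$ depends on the noise through gradients and Lagrange multipliers. Smoothed analyses of low-rank semidefinite programming [5, 19] handle this dependence by a union bound over the multipliers. That argument only excludes clusters whose size grows with the number of constraints. Genericity theorems [2] exclude exact degeneracies without giving a margin. (See [22, 23] for recent work on generic and random semidefinite programs.)

This leads to the question of whether the eigenvalues of the solution of an arbitrary perturbed convex program repel, and if so, on what scale.

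**Our contributions.** We show that they do, and that only one property of the program is needed: a suitable matrix $Z$ built from the solution is a strongly monotone function of the noise.

- Every such $Z$ obeys level repulsion of all orders, with the exponents of the Gaussian ensembles (Theorems 2.2 and 2.3).
- Near a level that is exceeded by at most $R$ eigenvalues, the scale of repulsion is $1/(R\sqrt d)$. For clusters of any fixed size, our bound is optimal simultaneously in $R$, $d$ and $\varepsilon$ (Theorem 2.4).
- The bounds apply to (1) for every smooth convex $F$, and to every semidefinite program with perturbed data (Corollaries 2.5 and 2.6). They do not depend on the size of the solution or on the number of constraints.

The main tool is a determinant inequality for convex functions (Theorem 2.7), which does not involve matrices.

## 2 Main results

Let $\mathbb F=\mathbb R$ ($\beta=1$) or $\mathbb F=\mathbb C$ ($\beta=2$). Let $\mathcal H_d$ be the space of Hermitian matrices in $\mathbb F^{d\times d}$, with $\langle A,B\rangle=\operatorname{tr}(AB)$. The real dimension of $\mathcal H_k$ is
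$$m_k:=k+\beta k(k-1)/2 .$$
Throughout, $G$ has density proportional to $e^{-\|G\|_F^2/2}$ on $\mathcal H_d$, so it is a GOE or GUE matrix. Eigenvalues are ordered as $\lambda_1\ge\dots\ge\lambda_d$, and $\lambda_{d+1}:=-\infty$. We write $N_Z(I)$ for the number of eigenvalues of $Z$ in $I$.

**Definition 2.1 (Strong monotonicity).** Let $\sigma>0$ and let $\Omega$ be a Borel subset of a Euclidean space. A Borel map $Z$ from $\Omega$ to that space is *$\sigma$-monotone* if
$$\langle Z(g)-Z(g'),\,g-g'\rangle\ge\sigma\|g-g'\|^2\qquad\text{for all }g,g'\in\Omega .$$

Equivalently, $Z(g)=\sigma g+\mathcal M(g)$ with $\mathcal M$ monotone. The map $\mathcal M$ need not be continuous or a gradient. We abbreviate $Z=Z(G)$. Every event or expectation involving $Z$ is restricted to $\{G\in\Omega\}$, which allows for programs that are sometimes infeasible or unbounded.

### 2.1 Level repulsion under monotone perturbations

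**Theorem 2.2 (Repulsion of all orders).** Let $Z$ be $\sigma$-monotone on a subset of $\mathcal H_d$. Let $I_1,\dots,I_t$ be disjoint bounded open intervals, let $k_1,\dots,k_t\ge1$, and let $R\in\{1,\dots,d\}$. Then
$$\mathbb P\Big(N_Z(I_j)\ge k_j\text{ for all }j,\ \ \lambda_{R+1}(Z)\le\inf\textstyle\bigcup_jI_j\Big)\le\displaystyle\prod_{j=1}^t\Big(\frac{6R\sqrt d\,|I_j|}{\sigma\,m_{k_j}}\Big)^{m_{k_j}}.$$
In particular, taking $R=d$ gives $\mathbb P(N_Z(I)\ge k)\le\big(6d^{3/2}|I|/(\sigma m_k)\big)^{m_k}$.

Since $\|Z\|$ is not assumed to be bounded, gap estimates do not follow from Theorem 2.2 by a union bound over intervals. The next theorem bounds gaps wherever they occur.

**Theorem 2.3 (Eigenvalue gaps).** Let $Z$ be $\sigma$-monotone. Let $k\ge2$ and $1\le i\le d-k+1$, and set $r=i-1+k/2$. For every $\varepsilon>0$,
$$\mathbb P\big(\lambda_i(Z)-\lambda_{i+k-1}(Z)\le\varepsilon\big)\le\Big(\frac{11\min(r,d-r)\sqrt d\;\varepsilon}{\sigma\,(m_k-1)}\Big)^{m_k-1}.$$
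In particular,
$$\mathbb P\big(\lambda_i(Z)-\lambda_{i+1}(Z)\le\varepsilon\big)\le\big(6\min(i,d-i)\sqrt d\;\varepsilon/\sigma\big)^{\beta+1}.\tag{3}$$

Both theorems are proved in Section 6. Inequality (3) extends (2) from constant $M$ to all monotone $\mathcal M(G)$. It has no additive term, and $\mathfrak b$ is replaced by $6\min(i,d-i)$. For the leading gaps it therefore improves on (2) even when $\mathcal M$ is constant. In the complex case, integrating (3) gives $\mathbb E[(\lambda_i-\lambda_{i+1})^{-2}]\le108\,i^2d/\sigma^2$. This is the inverse moment on which the analysis in [12] rests.

The factor $R$ in Theorem 2.2 does not appear for constant $\mathcal M$ in [1]. We show that it is unavoidable.

**Theorem 2.4 (Tightness).** For every $k\ge1$ there are $c_k>0$ and $d_k$ such that the following holds. Let $d\ge d_k$, $m_k\le R\le d$ and $0<\varepsilon\le1/(R\sqrt d)$. Then there are a convex function $u:\mathcal H_d\to\mathbb R$ and a Borel map $Z$ with $Z(g)\in g+\partial u(g)$ such that
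$$\mathbb P\Big(N_Z\big((-\tfrac\varepsilon2,\tfrac\varepsilon2)\big)\ge k,\ \ \lambda_{R+1}(Z)\le-\tfrac\varepsilon2\Big)\ge c_k\big(R\sqrt d\,\varepsilon\big)^{m_k}.$$

The proof is in Section 7. The map $Z$ is $1$-monotone, and it arises from objective perturbation. Indeed, $Z$ minimizes $F(X)-\langle G,X\rangle$ over $\mathcal H_d$, where $F$ is the convex conjugate of $\frac12\|\cdot\|_F^2+u$, and this $F$ has a $1$-Lipschitz gradient.

### 2.2 Objective perturbation and semidefinite programs

In the next two statements, solutions are chosen in any Borel way on the event that they exist. The proofs are in Section 8.

**Corollary 2.5 (Objective perturbation).** Let $F:\mathcal H_d\to\mathbb R$ be convex, with a gradient that is $L$-Lipschitz in the Frobenius norm. Let $X$ solve (1). For all $1\le i<d$, $1\le R\le d$ and $\varepsilon>0$,
$$\mathbb P\big(\lambda_{i+1}(X)>0,\ \lambda_i(X)-\lambda_{i+1}(X)\le\varepsilon\big)\le\big(8Li\sqrt d\,\varepsilon/\sigma\big)^{\beta+1},$$
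$$\mathbb P\big(\operatorname{rank}X\le R,\ X\text{ has an eigenvalue in }(0,\varepsilon)\big)\le 8LR\sqrt d\,\varepsilon/\sigma .$$

A semidefinite program is specified by a subspace $\mathcal L\subseteq\mathcal H_d$ and matrices $B,C$. A primal–dual solution is a pair $(X,S)$ with
$$X\in B+\mathcal L,\qquad S\in C+\mathcal L^\perp,\qquad X,S\succeq0,\qquad\langle X,S\rangle=0 .$$
If the constraints are written as $\langle A_j,X\rangle=b_j$ with orthonormal $A_j$, then adding a standard Gaussian matrix to $B$ adds a standard Gaussian vector to $b$.

**Corollary 2.6 (Semidefinite programs).** Fix any $\mathcal L,B,C$. Let $(X,S)$ be a primal–dual solution for the data $B+\sigma G_1$ and $C+\sigma G_2$, where $G_1,G_2$ are independent copies of $G$. Then Theorems 2.2 and 2.3 hold for $Z=X-S$. In particular:

- the probability that two nonzero eigenvalues of $X$, or two of $S$, are within $\varepsilon$ of each other is at most $d\,(3d^{3/2}\varepsilon/\sigma)^{\beta+1}$;
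- the probability that $X+S$ has $k$ eigenvalues below $\varepsilon$ is at most $\big(12d^{3/2}\varepsilon/(\sigma m_k)\big)^{m_k}$.

### 2.3 A determinant inequality

For a compact set $K\subset\mathbb R^N$, let $w(K)=\mathbb E\max_{a\in K}\langle\gamma,a\rangle$ be its Gaussian width, where $\gamma$ is a standard Gaussian vector.

**Theorem 2.7 (Determinant inequality).** Let $\xi$ be a random vector in $\mathbb R^N$ with a continuous density $\rho$, and let $Z$ be $\sigma$-monotone. Let $f$ be the gradient of a convex function on $\mathbb R^N$. Suppose that $f$ is Lipschitz and takes values in a compact set $K$. Then $f$ is almost surely differentiable at $Z(\xi)$, and
$$\mathbb E\det\big(I+\sigma\,Df(Z(\xi))\big)\le\int_{\mathbb R^N}\max_{a\in K}\rho(y-a)\,dy .\tag{4}$$
If $\xi$ is a standard Gaussian vector, the right-hand side is at most $e^{w(K)}$.

The proof is in Section 5.

**What is not proved.** We do not determine the best dependence on the index $i$ in Theorem 2.3. For constant $M$ and $i$ in the bulk, the scale in (2) is better than that in (3). We also make no new claim about the privacy guarantees of (1) or the time needed to solve it.

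## 3 Preliminaries

### 3.1 Lipschitz maps

We use Rademacher's theorem and Kirszbraun's theorem. The latter says that a $1$-Lipschitz map from a subset of $\mathbb R^N$ to $\mathbb R^N$ extends to a $1$-Lipschitz map on all of $\mathbb R^N$. We also use the following formula.

**Lemma 3.1 (Area formula [9]).** If $\Phi:\mathbb R^N\to\mathbb R^N$ is Lipschitz and $h\ge0$ is Borel, then
$$\int h(z)\,|\det D\Phi(z)|\,dz=\int\sum_{z\in\Phi^{-1}(y)}h(z)\,dy .$$

### 3.2 Gaussian inequalities

**Lemma 3.2 (McMullen [13], Vitale [20]).** For every compact $K\subset\mathbb R^N$,
$$\mathbb E\exp\max_{a\in K}\Big(\langle\gamma,a\rangle-\tfrac12\|a\|^2\Big)\le e^{w(K)} .$$

Up to a rescaling of $K$, the left-hand side is the Wills functional. It equals the right-hand side of (4) when $\rho$ is the standard Gaussian density; see also [16].

Define the convex sets
$$\mathcal K=\{X\in\mathcal H_d:0\preceq X\preceq I\},\qquad\mathcal K_{\le R}=\{X\in\mathcal K:\operatorname{tr}X\le R\},\qquad\mathcal K_{=r}=\{X\in\mathcal K:\operatorname{tr}X=r\}.$$

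**Lemma 3.3 (Widths).** We have $\mathbb E\max(\lambda_1(G),0)\le2\sqrt d$. Consequently,
$$w(\mathcal K_{\le R})\le2R\sqrt d,\qquad w(\mathcal K_{=r})\le2\min(r,d-r)\sqrt d .$$

*Proof.* If each of $x,y\in\mathbb F^d$ is a unit vector or zero, then $\|xx^*-yy^*\|_F^2\le2\|x-y\|^2$. The Sudakov–Fernique inequality gives $\mathbb E\max(\lambda_1(G),0)\le\sqrt{2\beta d}\le2\sqrt d$. For $X\in\mathcal K$ we have both $\langle G,X\rangle\le\lambda_1(G)\operatorname{tr}X$ and $\langle G,X\rangle\le\operatorname{tr}G+\lambda_1(-G)(d-\operatorname{tr}X)$. Maximizing over $X$ and taking expectations gives the widths. ∎

### 3.3 Projections

Let $\pi_K$ be the Euclidean projection onto a compact convex set $K$. It is $1$-Lipschitz, and it is the gradient of the convex function $z\mapsto\max_{a\in K}(\langle z,a\rangle-\frac12\|a\|^2)$. Let $\chi(x)=\min(1,\max(0,x))$, applied to matrices through their eigenvalues.

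**Lemma 3.4.** Let $A\in\mathcal H_d$.

(a) If $\operatorname{tr}\chi(A)\le R$, then $\pi_{\mathcal K_{\le R}}(A)=\chi(A)$.

(b) If $\mu\in\mathbb R$ satisfies $\operatorname{tr}\chi(A-\mu I)=r$, then $\pi_{\mathcal K_{=r}}(A)=\chi(A-\mu I)$. Such a $\mu$ exists for every $0\le r\le d$.

*Proof.* By the Hoffman–Wielandt inequality, $\pi_{\mathcal K}=\chi$. This gives (a), and it shows that $\chi(A-\mu I)$ is the point of $\mathcal K_{=r}$ nearest to $A-\mu I$. On $\mathcal K_{=r}$, the squared distances to $A$ and to $A-\mu I$ differ by a constant, which gives (b). The existence of $\mu$ follows by continuity. ∎

## 4 Overview of proofs

### 4.1 Detecting clusters with convex functions

The proof of (2) compares the eigenvalues of $M+G$ with a Dyson Brownian motion started at zero. When $M$ depends on $G$, the eigenvalues no longer satisfy a closed system of equations. The proof in [1] conditions on a minor, which fails because changing one row of $G$ can change all of $Z$.

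We use instead that a cluster of eigenvalues makes a suitable convex function highly curved. Suppose that $Z$ has $k$ eigenvalues in $(0,\varepsilon)$. Then the map $Z\mapsto\chi(Z/\varepsilon)$ has derivative $1/\varepsilon$ along every Hermitian perturbation of their eigenspace. These perturbations form a space of dimension $m_k$, which is the source of the Wigner–Dyson exponent. The range of the map stays inside $\mathcal K$, however small $\varepsilon$ is.

### 4.2 Bounding the curvature

Consider the map $g\mapsto g+f(Z(g))$. Monotonicity makes it injective. Monotonicity also makes it expand volume by at least $\det(I+\sigma Df(Z))$, even if the derivative of $Z$ is huge or not symmetric. Yet the map only moves points by vectors in $K$, which limits its average expansion.

This is a weighted form of the argument behind Steiner formulas for Hessian measures [7]. We make it rigorous using Minty's parametrization [15]. Changing variables between noise and solution is also the basis of the privacy proof in [6]. Bounds on near-ties in one direction go back to Gaussian surface area estimates [3, 17].

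### 4.3 Creating clusters

The lower bound builds on Nazarov's random polytopes [17]. The maximum of $x^*Gx$ over $e^{cd}$ random unit vectors $x$ has density of order $\sqrt d$. We use about $R$ independent families of vectors, so that one of the maxima is often within $1/(R\sqrt d)$ of a threshold. We then design a convex function that turns $m_k$ such near-ties into $k$ small eigenvalues.

## 5 The determinant inequality: Proof of Theorem 2.7

**Lemma 5.1.** Let $A,P$ be real $N\times N$ matrices. Suppose that $P$ is symmetric positive semidefinite and that $\langle Ax,x\rangle\ge\|Ax\|^2$ for all $x$. Then
$$|\det A|\,\det(I+P)\le|\det(A+P)| .$$

*Proof.* We may assume that $A$ is invertible. Then $\langle A^{-1}y,y\rangle\ge\|y\|^2$ for all $y$, and
$$\det(A+P)=\det A\cdot\det(I+P^{1/2}A^{-1}P^{1/2}).$$
Write the last matrix as $S+T$, with $S$ symmetric and $T$ skew-symmetric. Then $S\succeq I+P$. The eigenvalues of $S^{-1/2}TS^{-1/2}$ are zero or come in purely imaginary conjugate pairs. Hence
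$$\det(S+T)=\det S\cdot\det(I+S^{-1/2}TS^{-1/2})\ge\det S\ge\det(I+P).\qquad∎$$

*Proof of Theorem 2.7.* Replacing $Z$ by $Z/\sigma$ and $f$ by $f(\sigma\,\cdot)$, we may assume that $\sigma=1$.

**Step 1. Inverting $Z$.** The map $Z$ is injective, and its inverse $\Phi$ satisfies
$$\|\Phi(z)-\Phi(z')\|^2\le\langle\Phi(z)-\Phi(z'),\,z-z'\rangle .\tag{5}$$
Inequality (5) says exactly that $2\Phi-\mathrm{id}$ is $1$-Lipschitz. By Kirszbraun's theorem, $\Phi$ extends to a map satisfying (5) on all of $\mathbb R^N$. The extension is monotone and $1$-Lipschitz.

If $\mathcal N$ is a Lebesgue null set, then so is $\Phi(\mathcal N)$, and $Z(\xi)\in\mathcal N$ implies $\xi\in\Phi(\mathcal N)$. By Rademacher's theorem, $f$ is therefore almost surely differentiable at $Z(\xi)$.

Let $\mathcal A$ be the Borel set of points at which $f$ and $\Phi$ are differentiable and $\det D\Phi\ne0$. Apply Lemma 3.1 with $h=\rho(\Phi)\det(I+Df)$, set to zero where $Df$ does not exist. Since $Z(g)\in\Phi^{-1}(g)$ for $g\in\Omega$, we obtain
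$$\mathbb E\det\big(I+Df(Z(\xi))\big)\le\int_{\mathcal A}\rho(\Phi(z))\,|\det D\Phi(z)|\,\det(I+Df(z))\,dz .\tag{6}$$

**Step 2. The map $\Psi=\Phi+f$ is injective on $\mathcal A$.** Suppose that $z\in\mathcal A$ and $\Psi(z+v)=\Psi(z)$. Both $\Phi$ and $f$ are monotone, so $\langle\Phi(z+v)-\Phi(z),v\rangle=0$. The function $s\mapsto\langle\Phi(z+sv)-\Phi(z),v\rangle$ is nondecreasing and vanishes at $s=0$ and $s=1$, so it vanishes on $[0,1]$. By (5), $\Phi(z+sv)=\Phi(z)$ for $s\in[0,1]$. Thus $D\Phi(z)v=0$, which forces $v=0$.

**Step 3. Changing variables.** Let $z\in\mathcal A$. The matrix $P=Df(z)$ is the Hessian of a convex function, so it is symmetric positive semidefinite. By (5), $A=D\Phi(z)$ satisfies the hypothesis of Lemma 5.1.

Put $\rho_K(y)=\max_{a\in K}\rho(y-a)$. Since $f(z)\in K$, we have $\rho(\Phi(z))\le\rho_K(\Psi(z))$. By Lemma 5.1, the right-hand side of (6) is at most
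$$\int_{\mathcal A}\rho_K(\Psi(z))\,|\det D\Psi(z)|\,dz\le\int_{\mathbb R^N}\rho_K(y)\,dy .$$
The last inequality uses Lemma 3.1 and Step 2. This proves (4). The Gaussian bound follows from Lemma 3.2. ∎

## 6 Level repulsion: Proofs of Theorems 2.2 and 2.3

*Proof of Theorem 2.2.* Let $l_j$ be the left endpoint of $I_j$. Set $a_j=m_{k_j}/(2R\sqrt d)$ and
$$f(A)=\sum_{j=1}^ta_j\,\pi_{\mathcal K_{\le R}}\Big(\frac{A-l_jI}{|I_j|}\Big).$$
This is a Lipschitz gradient of a convex function. Its values lie in $(\sum_ja_j)\,\mathcal K_{\le R}$, whose width is at most $\sum_jm_{k_j}$ by Lemma 3.3.

Let $\mathcal E$ be the event in the theorem, and suppose that it occurs. For each $j$, at most $R$ eigenvalues of $Z$ exceed $l_j$, and at least one of them lies in $I_j$. Hence $\operatorname{tr}\chi((Z-l_jI)/|I_j|)<R$. By Lemma 3.4(a), in a neighborhood of $Z$ we have $f(A)=h(A)$, where
$$h(x)=\sum_ja_j\,\chi\big((x-l_j)/|I_j|\big).$$
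The intervals are disjoint, so $h$ is affine on $I_j$ with slope $a_j/|I_j|$.

Let the columns of $V_j$ be $k_j$ orthonormal eigenvectors of $Z$ with eigenvalues in $I_j$. For $Y\in\mathcal H_{k_j}$ and small $s$,
$$f(Z+sV_jYV_j^*)=f(Z)+\frac{a_j}{|I_j|}\,sV_jYV_j^* .$$
Thus $Df(Z)$ acts as the scalar $a_j/|I_j|$ on a subspace of dimension $m_{k_j}$. These subspaces are mutually orthogonal, and $Df(Z)\succeq0$. Theorem 2.7 now gives
$$\mathbb P(\mathcal E)\prod_j\Big(\frac{\sigma a_j}{|I_j|}\Big)^{m_{k_j}}\le\mathbb E\det(I+\sigma Df(Z))\le\prod_je^{m_{k_j}} .$$
The theorem follows because $2e<6$. ∎

*Proof of Theorem 2.3.* Set $p=m_k-1$ and $a=p/(2\min(r,d-r)\sqrt d)$, and let
$$f(A)=a\,\pi_{\mathcal K_{=r}}\big(A/(2\varepsilon)\big).$$
By Lemma 3.3, the range of $f$ has width at most $p$.

Suppose that $\lambda_i(Z)-\lambda_{i+k-1}(Z)\le\varepsilon$. Choose $\mu$ so that the numbers $y_j=\lambda_j(Z)/(2\varepsilon)-\mu$ satisfy $\sum_j\chi(y_j)=r$. We have $y_i-y_{i+k-1}\le\frac12$.

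- If $y_{i+k-1}\le0$, then $\sum_j\chi(y_j)\le i-1+\frac{k-1}2<r$.
- If $y_i\ge1$, then $\sum_j\chi(y_j)\ge i+\frac{k-1}2>r$.

Both cases are impossible, so $y_i,\dots,y_{i+k-1}$ all lie in $(0,1)$.

Let the columns of $V$ be the corresponding orthonormal eigenvectors, and let $Y\in\mathcal H_k$ have trace zero. For small $s$, the same $\mu$ satisfies the condition of Lemma 3.4(b) for $(Z+sVYV^*)/(2\varepsilon)$. Therefore
$$f(Z+sVYV^*)=f(Z)+\frac a{2\varepsilon}\,sVYV^* .$$
Such matrices $Y$ form a space of dimension $p$. By Theorem 2.7, the probability of our event is at most $e^p\,(2\varepsilon/(\sigma a))^p$. This proves the first bound, because $4e<11$. For $k=2$ we have $r=i$ and $p=\beta+1\ge2$, which gives (3). ∎

**Remark 6.1 (Other noise).** Suppose that $\log\rho$ is $\alpha$-Lipschitz in the nuclear norm, as it is for the corresponding $K$-norm mechanism of pure differential privacy [10]. For $K=a\,\mathcal K_{\le R}$, the right-hand side of (4) is then at most $e^{\alpha aR}$. So Theorem 2.2 holds for this noise with $6\sqrt d$ replaced by $e\alpha$.

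## 7 Tightness: Proof of Theorem 2.4

Write $m=m_k$ and $n=\min(R,\lfloor d/4\rfloor)$. We take $d$ large in terms of $k$, so that $n\ge m$ and $n\ge R/5$. The constants $c_k>0$ and $C_k\ge1$ depend only on $k$ and may change from line to line.

### 7.1 Creating a kernel by changing the diagonal

**Lemma 7.1.** There is a bounded, nonempty, relatively open set $\mathcal O$ of zero-diagonal matrices in $\mathcal H_m$ with the following property. For each $O\in\mathcal O$ there are a real diagonal matrix $D$ with $\|D\|\le C_k$ and a matrix $Y\in\mathbb F^{m\times k}$ with $Y^*Y=I$ such that:

(a) $\ker(D-O)=\operatorname{range}Y$;

(b) the map $X\mapsto\operatorname{diag}(YXY^*)$ from $\mathcal H_k$ to $\mathbb R^m$ has an inverse of norm at most $C_k$.

*Proof.* For $k=1$ take $\mathcal O=\{0\}$, $D=0$ and $Y=1$. In general, choose $y_1,\dots,y_m\in\mathbb F^k$ such that the matrices $y_jy_j^*$ form a basis of $\mathcal H_k$. Let $Y_0$ have rows $y_j^*$. After multiplying on the right by an invertible matrix, we may assume that $Y_0^*Y_0=I$. The map in (b) is invertible for $Y_0$.

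Write $A_0=I-Y_0Y_0^*$ as $D_0-O_0$, where $D_0$ is diagonal and $O_0$ has zero diagonal. Split matrices into blocks according to $\operatorname{range}Y_0$ and its orthogonal complement. For $A$ near $A_0$, define the Schur complement
$$\mathcal S(A)=A_{11}-A_{12}A_{22}^{-1}A_{21}\in\mathcal H_k .$$
If $\mathcal S(A)=0$, then $\ker A$ has dimension exactly $k$ and is close to $\operatorname{range}Y_0$.

We have $\mathcal S(A_0)=0$, and the derivative of $\mathcal S$ at $A_0$ is $\Delta\mapsto Y_0^*\Delta Y_0$. On diagonal matrices this derivative is the adjoint of the map in (b), so it is invertible. By the implicit function theorem, for each $O$ near $O_0$ there is a diagonal $D$ near $D_0$ with $\mathcal S(D-O)=0$. Take for $Y$ an orthonormal basis of $\ker(D-O)$ close to $Y_0$. Then (b) holds by continuity. ∎

Call $\Gamma\in\mathcal H_m$ *good* if its diagonal entries lie in $(\frac14,5)$ and $\sqrt d$ times its off-diagonal part lies in $\mathcal O$. This is an open condition. For large $d$, the eigenvalues of a good matrix lie in $(\frac15,6)$.

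### 7.2 Random families of affine functions

Let $\kappa=\sqrt d/16$. Let $\nu$ be the probability measure on $\mathbb F^d$ with density proportional to $e^{-d\|x\|^2/2}$. For $g\in\mathcal H_d$ with operator norm $\|g\|\le4\sqrt d$, define
$$\zeta(g)=\int e^{\kappa x^*gx}\,\nu(dx)=\det(I-2\kappa g/d)^{-\beta/2},\qquad\nu_g(dx)=\frac{e^{\kappa x^*gx}}{\zeta(g)}\,\nu(dx).$$
Since $\|2\kappa g/d\|\le\frac12$,
$$\|\nabla\log\zeta(g)\|_F=\frac{\beta\kappa}d\,\big\|(I-2\kappa g/d)^{-1}\big\|_F\le\frac14 .$$

Extend $\log\zeta$ to a $\frac14$-Lipschitz function on $\mathcal H_d$. By the Gaussian Poincaré inequality, its variance at $G$ is at most $\frac1{16}$. By Lemma 3.3 and Gaussian concentration, $\mathbb P(\|G\|>4\sqrt d)\le2e^{-2d}$. Hence there is $\zeta_0>0$ for which the compact set
$$\mathcal G=\{g:\ \|g\|\le4\sqrt d,\ \ e^{-1}\le\zeta(g)/\zeta_0\le e\}$$
satisfies $\mathbb P(G\in\mathcal G)\ge\frac12$.

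**Lemma 7.2.** Let $g\in\mathcal G$, let $Q$ be an orthogonal projection of rank at least $3d/4$, and let $x_1,\dots,x_m$ be independent with law $\nu_g$. For large $d$, the matrix $\Gamma=(x_i^*Qx_j)_{i,j}$ is good with probability at least $c_k$.

*Proof.* Let $\Sigma=(dI-2\kappa g)^{-1}$, and let $b_1,\dots,b_d$ be the eigenvalues of $\Sigma^{1/2}Q\Sigma^{1/2}$. They lie in $[0,2/d]$, and at least $3d/4$ of them are at least $2/(3d)$. In distribution,
$$\Gamma_{ij}=\sum_{l=1}^db_l\,\bar\xi_{il}\,\xi_{jl},$$
where the $\xi_{il}$ are independent standard Gaussian vectors in $\mathbb F=\mathbb R^\beta$. Each diagonal entry has mean in $[\frac12,4]$ and variance $O(1/d)$, so it lies in $(\frac14,5)$ with probability $1-O(1/d)$.

The vector $(\sqrt d\,\Gamma_{ij})_{i<j}$ is a sum of $d$ independent centered vectors, each with third absolute moment at most $C_kd^{-3/2}$. Its covariance is $\beta v$ times the identity, where $v=d\sum_lb_l^2\in[\frac13,4]$. Every sequence of instances with $d\to\infty$ has a subsequence along which $v$ converges. Along that subsequence, Lyapunov's central limit theorem gives a nondegenerate Gaussian limit, which assigns positive mass to the open set $\mathcal O$. So the probability of landing in $\mathcal O$ is bounded below uniformly for large $d$. ∎

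A *candidate* is a pair $c=(x,\tau)\in\mathbb F^d\times\mathbb R$. Its *score* at $g$ is the affine function $\ell_c(g)=x^*gx-\tau$. Let $\Pi_1,\dots,\Pi_n$ be independent Poisson processes of candidates, each with intensity
$$\frac{\kappa}{\zeta_0}\,e^{\kappa\tau}\,\mathbf 1\{\tau\le4\sqrt d\,\|x\|^2+1\}\ d\tau\,\nu(dx).$$
The total mass is finite because $4\sqrt d\,\kappa=d/4<d/2$. So each family $\Pi_j$ is finite almost surely. Let $s_j(g)$ be the largest score in $\Pi_j$, with $s_j=-\infty$ if $\Pi_j$ is empty.

A *label* $\omega$ consists of disjoint sets $J,J'\subseteq\{1,\dots,n\}$ with $|J|=m$, together with a candidate $(x_j,\tau_j)\in\Pi_j$ for each $j\in J\cup J'$. We write $\ell_j$ for the score of the $j$th chosen candidate. Let $Q_\omega$ be the projection onto the orthogonal complement of $\{x_j:j\in J'\}$. Its rank is at least $3d/4$. We call $\omega$ *good* if the matrix $\Gamma_\omega=(x_i^*Q_\omega x_j)_{i,j\in J}$ is good.

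Fix $\eta\in(0,1]$ with $n\kappa\eta\le\frac12$. We say that $g\in\mathcal G$ is *captured* if both of the following hold:

- the set $J=\{j:-\eta<s_j(g)<0\}$ has exactly $m$ elements;
- the label formed by $J$, by $J'=\{j:s_j(g)>0\}$ and by the highest-scoring candidates of these families is good.

**Lemma 7.3.** There is a realization of $\Pi_1,\dots,\Pi_n$ for which $\mathbb P(G\text{ is captured})\ge c_k(n\kappa\eta)^m$.

*Proof.* Fix $g\in\mathcal G$, and let $a=\zeta(g)/\zeta_0\in[e^{-1},e]$. Change variables from $\tau$ to the score $s=x^*gx-\tau$. On $\{s>-1\}$ the intensity becomes
$$a\,\kappa e^{-\kappa s}\,ds\;\nu_g(dx).$$
Hence the events $\{-\eta<s_j(g)<0\}$ are independent, each with probability
$$p=e^{-a}\big(1-\exp(-a(e^{\kappa\eta}-1))\big)\in[c\,\kappa\eta,\ \kappa\eta],$$
where $c>0$ is an absolute constant. Exactly $m$ of them occur with probability
$$\binom nmp^m(1-p)^{n-m}\ge\tfrac12(np/m)^m .$$

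The intensity is a product measure. So, conditionally on the scores, the vectors of these candidates are independent with law $\nu_g$. Condition also on the vectors indexed by $J'$, and apply Lemma 7.2. This shows that $g$ is captured with probability at least $c_k(n\kappa\eta)^m$. Since $\mathbb P(G\in\mathcal G)\ge\frac12$, Fubini's theorem gives the required realization. ∎

From now on we fix this realization. It has finitely many labels, and at least one is good.

### 7.3 A singular matrix for each good label

**Lemma 7.4.** There is $T\ge6$ such that every good label $\omega$ admits weights $\theta_j\in[\frac16,5]$, $j\in J$, with the following properties.

(a) The matrix
$$M_\omega=\sum_{j\in J}\theta_jx_jx_j^*+T\sum_{j\in J'}x_jx_j^*-I$$
has a kernel of dimension exactly $k$.

(b) Let the columns of $V_\omega$ be an orthonormal basis of this kernel. There is a convex quadratic function $q_\omega\ge0$ on $\mathcal H_d$ such that, for all $g$,
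$$\big\|V_\omega^*\big(g+\nabla q_\omega(g)\big)V_\omega\big\|\le C_k\sum_{j\in J}|\ell_j(g)| .$$

*Proof.* **The kernel.** Let $W$ be the $d\times m$ matrix with columns $x_j$, $j\in J$. For large $T$, the matrix $Q_T=(I-T\sum_{j\in J'}x_jx_j^*)^{-1}$ exists, and $Q_T\to Q_\omega$ as $T\to\infty$. Choose $T$ so large that, for every good label, $\Gamma:=W^*Q_TW$ is good and $W^*Q_T^2W$ has its eigenvalues in $[\frac15,6]$.

Write $\Gamma=\Gamma_0+O/\sqrt d$ with $\Gamma_0$ diagonal and $O\in\mathcal O$. Take $D$ and $Y$ from Lemma 7.1. Define $\Theta=\operatorname{diag}(\theta_j)$ by $\Theta^{-1}=\Gamma_0+D/\sqrt d$. For large $d$ we have $\theta_j\in[\frac16,5]$, and
$$\ker(\Theta^{-1}-\Gamma)=\ker(D-O)=\operatorname{range}Y .$$

Now $M_\omega=W\Theta W^*-Q_T^{-1}$. If $M_\omega v=0$, then $y=\Theta W^*v$ satisfies $v=Q_TWy$ and $\Theta^{-1}y=\Gamma y$. Conversely, if $\Theta^{-1}y=\Gamma y$, then $M_\omega Q_TWy=0$. So $\ker M_\omega$ is the range of $Q_TWY$. The matrix $P=Y^*W^*Q_T^2WY$ has its eigenvalues in $[\frac15,6]$, so this range has dimension $k$. This proves (a). The norm in (b) does not depend on the choice of basis, and we take $V=V_\omega=Q_TWYP^{-1/2}$.

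**The quadratic function.** Define $\mathcal T:\mathcal H_k\to\mathbb R^m$ by $\mathcal T(X)=(x_j^*VXV^*x_j)_{j\in J}$. Since $W^*V=\Gamma YP^{-1/2}=\Theta^{-1}YP^{-1/2}$,
$$\mathcal T(X)=\Theta^{-2}\operatorname{diag}\big(YP^{-1/2}XP^{-1/2}Y^*\big).$$
By Lemma 7.1(b), $\mathcal T$ is invertible and $\|\mathcal T^{-1}\|\le C_k$. Write $\ell_J(g)=(\ell_j(g))_{j\in J}$, and set
$$E(g)=2\,\mathcal T^{-1}\ell_J(g)-V^*gV,\qquad q_\omega(g)=\tfrac12\|E(g)\|_F^2 .$$
The map $E$ is affine, so $q_\omega$ is convex. For $X\in\mathcal H_k$ we have $E(g+VXV^*)=E(g)+2X-X=E(g)+X$. It follows that $\langle\nabla q_\omega(g),VXV^*\rangle=\langle E(g),X\rangle$ for all $X$, that is, $V^*\nabla q_\omega(g)V=E(g)$. Hence
$$V^*\big(g+\nabla q_\omega(g)\big)V=2\,\mathcal T^{-1}\ell_J(g),$$
which proves (b). ∎

### 7.4 Completing the proof

For a good label $\omega$, define the affine function
$$A_\omega(g)=\sum_{j\in J}\theta_j\ell_j(g)+T\sum_{j\in J'}\ell_j(g)-\operatorname{tr}g .$$
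Its gradient is $M_\omega$. For a large number $\Lambda$, let
$$u(g)=\max_{\omega\text{ good}}\big(\Lambda A_\omega(g)+q_\omega(g)\big).$$
This function is convex. Let $\omega=\omega(g)$ be the first maximizer in a fixed ordering of the labels, and set
$$Z(g)=\Lambda M_\omega+H(g),\qquad H(g)=g+\nabla q_\omega(g).$$
Then $Z$ is Borel and $Z(g)\in g+\partial u(g)$. On $\mathcal G$, both $\|H\|$ and all the $q_\omega$ are bounded independently of $\Lambda$.

**The maximizing label has small scores.** For any good label, define its *deficit* at $g$ by
$$\delta_\omega(g)=T\sum_{j=1}^n\max(s_j(g),0)-\operatorname{tr}g-A_\omega(g).$$
Each index $j$ makes a nonnegative contribution to the deficit. An index $j\in J$ contributes at least $\min(\theta_j,T-\theta_j)\,|\ell_j(g)|\ge\frac16|\ell_j(g)|$.

Suppose that $g$ is captured. The label in the definition of capture has deficit at most $5m\eta$. Take $\Lambda$ so large that $q_\omega\le\Lambda m\eta$ on $\mathcal G$ for every good $\omega$. Then the maximizing label has deficit at most $6m\eta$, so it satisfies $\sum_{j\in J}|\ell_j(g)|\le36m\eta$. By Lemma 7.4(b),
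$$\|V_\omega^*H(g)V_\omega\|\le C_k^*\,\eta ,\tag{7}$$
where $C_k^*\ge1$ depends only on $k$.

**The eigenvalues.** We run the construction with $\eta=\varepsilon/(4C_k^*)$. The conditions $\eta\le1$ and $n\kappa\eta\le\frac12$ hold because $\varepsilon\le1/(R\sqrt d)$.

Apply first-order perturbation theory to the $k$-fold eigenvalue $0$ of $M_\omega$. It shows that $Z(g)=\Lambda(M_\omega+H(g)/\Lambda)$ has $k$ eigenvalues within $O(1/\Lambda)$ of the eigenvalues of $V_\omega^*H(g)V_\omega$. The error is uniform on $\mathcal G$, since there are finitely many labels. By (7), for large $\Lambda$ these $k$ eigenvalues lie in $(-\varepsilon/2,\varepsilon/2)$ for every captured $g$.

The matrix $M_\omega+I$ has rank at most $n\le R$. By Weyl's inequality, for large $\Lambda$ and $g\in\mathcal G$,
$$\lambda_{R+1}(Z(g))\le\lambda_{n+1}(Z(g))\le-\Lambda+\|H(g)\|\le-\varepsilon/2 .$$
So the event in Theorem 2.4 occurs whenever $G$ is captured. By Lemma 7.3, its probability is at least $c_k(n\kappa\eta)^m$. Since $n\ge R/5$ and $\kappa=\sqrt d/16$, this is at least $c_k(R\sqrt d\,\varepsilon)^m$ after decreasing $c_k$. ∎

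## 8 Convex programs: Proofs of Corollaries 2.5 and 2.6

We write $\Delta$ for the difference between the values of a quantity at two realizations of the noise. Both proofs use two facts about *complementary pairs*, meaning pairs $X,S\succeq0$ with $\langle X,S\rangle=0$. First, for two such pairs,
$$\langle\Delta X,\Delta S\rangle=-\langle X,S'\rangle-\langle X',S\rangle\le0 .\tag{8}$$
Second, $XS=0$. So for $c>0$, the matrices $X$ and $cS$ are the positive and negative parts of $X-cS$.

*Proof of Corollary 2.5.* By the optimality conditions for (1), $X$ and $S=\nabla F(X)-\sigma G$ form a complementary pair. Let $Z=X-S/L$. Put $a=\Delta\nabla F(X)$ and $b=-\Delta S$, so that
$$\sigma\Delta G=a+b,\qquad\Delta Z=\Delta X+b/L .$$
Since $F$ is convex with an $L$-Lipschitz gradient, the Baillon–Haddad theorem [4] gives $\langle a,\Delta X\rangle\ge\|a\|_F^2/L$. By (8), $\langle b,\Delta X\rangle\ge0$. Therefore
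$$\langle\sigma\Delta G,\Delta Z\rangle\ge\frac{\|a\|_F^2+\langle a,b\rangle+\|b\|_F^2}L\ge\frac{3\|a+b\|_F^2}{4L}=\frac{3\sigma^2}{4L}\|\Delta G\|_F^2 .$$
So $Z$ is $\frac{3\sigma}{4L}$-monotone, and $X$ is its positive part. The first bound follows from (3). The second follows from Theorem 2.2 with $I_1=(0,\varepsilon)$ and $k_1=1$. ∎

*Proof of Corollary 2.6.* Let $\mathcal P$ and $\mathcal P^\perp$ be the projections onto $\mathcal L$ and $\mathcal L^\perp$. The set of solutions depends on the noise only through $G=\mathcal P^\perp G_1-\mathcal PG_2$, which is a standard Gaussian element of $\mathcal H_d$. Condition on $\mathcal PG_1$ and $\mathcal P^\perp G_2$, which are independent of $G$. Then $Z=X-S$ is a Borel function of $G$.

Feasibility gives $\sigma\Delta G=\mathcal P^\perp\Delta X-\mathcal P\Delta S$. By (8),
$$\langle\sigma\Delta G,\Delta Z\rangle=\|\mathcal P^\perp\Delta X\|_F^2+\|\mathcal P\Delta S\|_F^2-\langle\Delta X,\Delta S\rangle\ge\sigma^2\|\Delta G\|_F^2 .$$
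So $Z$ is $\sigma$-monotone, with positive part $X$ and negative part $S$. The first consequence follows by summing (3) over $i$. The second follows from Theorem 2.2 with $R=d$ and $I_1=(-\varepsilon,\varepsilon)$, because $X+S=|Z|$. ∎
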